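\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dual sets and uniform contractions in spherical and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-dual of a set is the intersection of the balls of radius $r$ about its points. We show that among sets of given volume in spherical or hyperbolic space, balls have the $r$-dual of largest mean width. This sharpens Bezdek's inequality for the volume of the $r$-dual. We then prove the Kneser--Poulsen conjecture for intersections of congruent balls under uniform contractions in $\Ss^d$ (for all $d$ and all radii up to $\pi/2$) and in $\Hh^3$, with no condition on the number $N$ of balls or on the separating value. In $\Hh^d$ we prove it for $N\geq\exp(\alpha\sqrt{d\log d})$, where $\alpha$ is an absolute constant. The earlier results in these spaces required $N$ to be exponential in $d$.
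\end{abstract}

\section{Introduction}

Throughout, $d>1$ and $\Mm^d$ is either the sphere $\Ss^d$, of curvature $\kappa=1$, or the hyperbolic space $\Hh^d$, of curvature $\kappa=-1$. Accordingly, $\cs$ means $\cos$ or $\cosh$. We write $V$ for volume and $\B[x,r]$ for the closed ball with center $x$ and radius $r$. The radius $r$ is positive, and in $\Ss^d$ it is at most $\pi/2$.

\begin{definition}
The $r$-dual of $X\subseteq\Mm^d$ is $X^r:=\bigcap_{x\in X}\B[x,r]$. The mean width $U(K)$ of a compact convex set $K\subset\Mm^d$ is the invariant measure of the set of hyperplanes meeting $K$, normalized by $U(\B[x,\rho])=\int_0^\rho\cs^{d-1}t\,dt$.
\end{definition}

Extending a theorem of Gao, Hug and Schneider \cite{GHS}, Bezdek \cite{Be18} proved that $V(A^r)\leq V(B^r)$ whenever $A$ is compact and $B$ is a ball of the same positive volume. In the Euclidean space $\Ee^d$ the same is known for all intrinsic volumes of $A^r$; see \cite{PP,Be22,Be26}. Our first result is a strengthening of this kind in curved spaces.

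\begin{theorem}\label{width}
If $A\subset\Mm^d$ is compact and $B$ is a ball with $V(A)=V(B)>0$, then $U(A^r)\leq U(B^r)$.
\end{theorem}

This implies Bezdek's inequality, because balls have the largest volume for given mean width, both among convex bodies in $\Ss^d$ \cite{GHS} and among horospherically convex bodies in $\Hh^d$ \cite{WX}. In fact, Wang and Xia \cite{WX} show that among smooth horospherically convex bodies of given mean width, balls maximize every quermassintegral. By approximation, Theorem~\ref{width} therefore holds in $\Hh^d$ for every quermassintegral in place of $U$.

The purpose of the inequality in \cite{Be18} was an application to the Kneser--Poulsen conjecture. For intersections, the conjecture says that the volume common to finitely many balls cannot drop when the distances between their centers are reduced. The following class of contractions comes from \cite{BN}.

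\begin{definition}
Let $N\geq2$ and $\lambda>0$. We call $Q=(q_1,\dots,q_N)$ a uniform contraction of $P=(p_1,\dots,p_N)$ with separating value $\lambda$ if $\dist(q_i,q_j)\leq\lambda\leq\dist(p_i,p_j)$ whenever $i\neq j$.
\end{definition}

In $\Ee^d$, the inequality $V(P^r)\leq V(Q^r)$ for uniform contractions was proved by Bezdek and Nasz\'odi \cite{BN} for $N\geq(1+\sqrt2)^d$. This bound was lowered in \cite{Be26}, and recently Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} removed it. In curved spaces, the inequality is known for arbitrary contractions in $\Ss^2$ \cite{Go}, in $\Hh^2$ \cite{CH}, and for hemispheres of $\Ss^d$ \cite{BC}. For uniform contractions with $d\geq3$, the best results we know of are those of \cite{Be18}. In $\Ss^d$ they require
$$\lambda<\min\Big\{\tfrac{2\sqrt2}{\pi}r,\ \pi-2r\Big\}\quad\text{and}\quad N\geq2ed\pi^{d-1}\Big(\tfrac12+\tfrac{\pi}{2\sqrt2}\Big)^d,$$
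and in $\Hh^d$ they require, for some positive integer $k$,
$$\tfrac{\sinh k}{\sqrt2k}\lambda\leq r<k\quad\text{and}\quad N\geq\Big(\tfrac{\sinh2k}{2k}\Big)^{d-1}\Big(\tfrac{\sqrt2\sinh k}{k}+1\Big)^d.$$
The last bound is exponential in $d$ and grows without limit with the radius. Our main result is the following. (If $V(P^r)=0$, there is nothing to prove.)

\begin{theorem}\label{uniform}
Let $Q$ be a uniform contraction of $P$ in $\Mm^d$ with separating value $\lambda$, and let $V(P^r)>0$.
\begin{enumerate}
\item[(i)] If $\Mm^d=\Ss^d$, then $V(P^r)\leq V(Q^r)$. Equality holds only if all distances in $P$ and in $Q$ equal $\lambda$. In particular, the inequality is strict for $N\geq d+2$.
\item[(ii)] The same statements hold if $\Mm^d=\Hh^3$.
\item[(iii)] There is an absolute constant $\alpha$ such that if $\Mm^d=\Hh^d$ and $N\geq\exp(\alpha\sqrt{d\log d})$, then $V(P^r)<V(Q^r)$.
\end{enumerate}
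\end{theorem}

Thus the problem is settled in $\Ss^d$ and in $\Hh^3$. In $\Hh^d$ with $d\geq4$ we do not settle it for smaller $N$, and we have not tried to optimize $\alpha$.

Parts (i) and (ii) come from a criterion that allows unequal radii and also covers unions. Given radii $r_1,\dots,r_N>0$ (less than $\pi$ in $\Ss^d$), define the matrix $\Gamma(P)$ by
$$\Gamma_{ij}(P):=\kappa\big(\cs\dist(p_i,p_j)-\cs r_i\,\cs r_j\big).$$
Each entry is a strictly decreasing function of the corresponding distance.

\begin{theorem}\label{criterion}
Let $P$ and $Q$ be $N$-tuples in $\Ss^d$ or in $\Hh^3$. Suppose that some symmetric positive definite matrix $C$ satisfies $\Gamma_{ij}(P)\leq C_{ij}\leq\Gamma_{ij}(Q)$ for all $i,j$. Then
$$V\Big(\bigcap_i\B[p_i,r_i]\Big)\leq V\Big(\bigcap_i\B[q_i,r_i]\Big)\quad\text{and}\quad V\Big(\bigcup_i\B[p_i,r_i]\Big)\geq V\Big(\bigcup_i\B[q_i,r_i]\Big).$$
Both inequalities are strict unless $\Gamma(P)=\Gamma(Q)$.
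\end{theorem}

The Euclidean form of this criterion, with $C$ semidefinite, is due to \cite{ABPR}, and so is its application to uniform contractions by way of an intermediate regular simplex. The proof there moves the centers in a Euclidean space of higher dimension and differentiates with respect to the squared radii. Our proof uses no motion. It evaluates a Gaussian distribution function on Lorentzian coordinates of the balls and applies the divergence theorem. The sign that drives it is the one behind Slepian's inequality \cite{Sl}. Probabilistic comparisons of Euclidean balls go back to Gordon and Meyer \cite{GM}.

We prove Theorem~\ref{width} first, then Theorem~\ref{criterion}, and finally Theorem~\ref{uniform}, whose part (iii) uses Theorem~\ref{width}. We regard $\Ss^d$ as the unit sphere of $\Rr^{d+1}$, and $\Hh^d$ as the set of $x=(x_0,\vec x)$ with $x_0>0$ and $\ip xx=-1$, where $\ip xy=-x_0y_0+\vec x\cdot\vec y$. In both cases $\ip xy=\kappa\cs\dist(x,y)$. We put $y_\pm:=\max\{\pm y,0\}$.

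\section{Proof of Theorem~\ref{width}}

We may assume that $A^r\neq\emptyset$. Then $B=\B[o,\rho]$ with $\rho\leq r$, and $B^r=\B[o,r-\rho]$.

Consider $\Ss^d$ first. A great sphere misses a convex set $K$ exactly when $K$ lies in one of the two open hemispheres it bounds. So $U(K)$ is a decreasing affine function of $V(K^{\pi/2})$. By the triangle inequality, $(A^r)^{\pi/2}$ contains the $(\frac\pi2-r)$-neighborhood of $A$. By the isoperimetric inequality, this neighborhood has at least the volume of $\B[o,\rho+\frac\pi2-r]=(B^r)^{\pi/2}$. The claim follows.

In $\Hh^d$ we use two-point symmetrization, as in \cite{GHS,Be18}, but we let it act on halfspaces. Identify the halfspace $\{x:\ip xn\geq0\}$ with the vector $n$, where $\ip nn=1$, and let $dn$ be the invariant measure that induces $U$. Let $E_o$ be the set of halfspaces containing $o$. If $E$ differs from $E_o$ by a set of finite measure, put
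$$\Lambda(E):=\int(\one_E-\one_{E_o})\,dn.$$
For any two points $o,o'$, the sets $E_o\setminus E_{o'}$ and $E_{o'}\setminus E_o$ have the same finite measure. Hence $\Lambda$ does not depend on $o$ and is invariant under isometries. Choosing $o\in K$, we see that $U(K)$ is the value of $\Lambda$ on the set of halfspaces meeting the convex set $K$.

For a nonempty compact set $X$, let
$$E(X):=\{n:\ip xn\geq-\sinh r\text{ for all }x\in X\}.$$
These are the halfspaces that are within distance $r$ of every point of $X$. Each halfspace meeting $A^r$ belongs to $E(A)$, and $E(B)$ consists precisely of the halfspaces meeting $B^r$. It is therefore enough to show that $\Lambda(E(A))\leq\Lambda(E(B))$.

Let $\sigma_H$ be the reflection in the boundary $H$ of a halfspace $H^+=\{x:\ip xe\geq0\}$, where $\ip ee=1$. The symmetrization
$$\tau_HX:=(X\cap\sigma_HX)\cup\big((X\cup\sigma_HX)\cap H^+\big)$$
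is compact and has the same volume as $X$.

\begin{lemma}\label{polar}
$\Lambda(E(\tau_HX))\geq\Lambda(E(X))$.
\end{lemma}

\begin{proof}
As $\Lambda$ is invariant under $\sigma_H$, it suffices to show that each pair $\{n,\sigma_Hn\}$ has at least as many members in $E(\tau_HX)$ as in $E(X)$. Label the pair so that $\ip ne\geq0$. Then $\ip xn\geq\ip{\sigma_Hx}n$ for all $x\in H^+$.

If both members lie in $E(X)$, then both lie in $E(X\cup\sigma_HX)\subseteq E(\tau_HX)$. If $n\in E(X)$, then $n\in E(\tau_HX)$, because every $x\in\tau_HX\setminus X$ satisfies $x\in H^+$ and $\sigma_Hx\in X$. If $\sigma_Hn\in E(X)$, then $n\in E(\sigma_HX)$, and the previous case gives $n\in E(\tau_H\sigma_HX)=E(\tau_HX)$.
\end{proof}

Fix a ball $D\supseteq A\cup B$ centered at $o$. Let $\mathcal A$ be the family of compact sets $X\subseteq D$ with $V(X)\geq V(B)$ and $\Lambda(E(X))\geq\Lambda(E(A))$. The functionals $V(X)$, $V(X\cap B)$ and $\Lambda(E(X))$ are upper semicontinuous in the Hausdorff metric. For the last one this follows from Fatou's lemma, since $E(X)$ differs from $E_o$ only within a fixed set of finite measure. So some $X\in\mathcal A$ maximizes $V(X\cap B)$.

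Suppose that $B\not\subseteq X$. Then there are a point $b\in\operatorname{int}B\setminus X$ and a density point $a\notin B$ of $X$. Let $H$ bisect $a$ and $b$, with $b\in H^+$. Then $o\in H^+$, so $\tau_H$ moves no point out of $D$ or out of $B$. It does move a set of positive volume near $a$ into $B$. By Lemma~\ref{polar} we have $\tau_HX\in\mathcal A$, which contradicts maximality. Hence $B\subseteq X$, and $\Lambda(E(B))\geq\Lambda(E(X))\geq\Lambda(E(A))$. This proves Theorem~\ref{width}.

\section{Proof of Theorem~\ref{criterion}}

Let $X=(X_1,\dots,X_N)$ be a centered Gaussian vector with covariance matrix $C$, and let
$$\Phi(y):=\Prob(X_i\leq y_i\text{ for all }i),\qquad y\in\Rr^N.$$
We need three properties of this smooth function.
\begin{enumerate}
\item[(a)] $\sum_{i,j}C_{ij}\partial_i\partial_j\Phi+\sum_iy_i\partial_i\Phi=0$. This is the heat equation for $\Phi(y/\sqrt t)=\Prob(\sqrt tX\leq y)$ at $t=1$.
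\item[(b)] $\partial_i\partial_j\Phi>0$ for $i\neq j$, since this derivative is an integral of the density of $X$ over the other coordinates.
\item[(c)] If $0<\beta<1/C_{11}$, then $\Phi$ and each of its partial derivatives is $O(e^{-\beta(y_1)_-^2/2})$. Indeed, each has the form $\Ex[f(X)\one_{\{X\leq y\}}]$ with a polynomial $f$, and H\"older's inequality applies.
\end{enumerate}

Consider a configuration $P$ for which $\Gamma=\Gamma(P)$ has the same diagonal as $C$ and the entries of $\Gamma-C$ are all nonnegative or all nonpositive. Both configurations in Theorem~\ref{criterion} are of this kind. Put $c_i:=\cs r_i$ and $\mathbf c:=(c_1,\dots,c_N)$. For $x\in\Rr^{d+1}$ and $z\in\Rr$ define
$$y_i(x,z):=\ip x{p_i}-\kappa c_iz,\qquad F(x,z):=\Phi(y(x,z)),\qquad S(x,z):=\sum_{i\neq j}(\Gamma_{ij}-C_{ij})\,\partial_i\partial_j\Phi(y(x,z)).$$
Let $\Box$ be the Laplacian in $x$ if $\kappa=1$, and the wave operator $\Delta_{\vec x}-\partial_{x_0}^2$ if $\kappa=-1$. Since $\Gamma_{ij}=\ip{p_i}{p_j}-\kappa c_ic_j$, the chain rule and (a) give
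\begin{equation}\label{pde}
\Box F-\kappa F_{zz}+\sum_kx_k\partial_{x_k}F+zF_z=S.
\end{equation}

\begin{proposition}\label{identity}
In $\Ss^d$ and in $\Hh^3$ there is a nonzero positive measure $\mu$ on $\Rr^{d+1}\times\Rr$, depending only on the space, such that $K:=\bigcap_i\B[p_i,r_i]$ satisfies
$$V(K)=I(C,\mathbf c)+\int S\,d\mu,$$
where $I(C,\mathbf c)$ is a finite number that does not depend on $P$.
\end{proposition}

This implies Theorem~\ref{criterion}. By (b), we have $S\leq0$ for $P$ and $S\geq0$ for $Q$, and $S$ vanishes nowhere unless $\Gamma=C$. This gives the statement on intersections. For unions, apply Proposition~\ref{identity} to all subfamilies and use inclusion--exclusion. The result is the same formula with another constant and with $\Phi$ replaced by $1-\Prob(X_i>y_i\text{ for all }i)$, whose mixed second derivatives are negative.

\subsection{Proof of Proposition~\ref{identity} in $\Ss^d$}

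Let $M(\rho,z)$ and $\bar S(\rho,z)$ be the averages of $F(\rho x,z)$ and $S(\rho x,z)$ over $x\in\Ss^d$. With $W:=\rho^de^{(\rho^2-z^2)/2}$, the average of \eqref{pde} reads
$$\partial_\rho(WM_\rho)-\partial_z(WM_z)=W\bar S.$$
For $t\geq0$ let
$$m(t):=\int_0^\infty\chi^{d-1}e^{-\chi^2/2}M(\chi\sinh t,\chi\cosh t)\,d\chi.$$
Let $t>0$ and $\eta:=\tanh t$. Differentiating, and then substituting $z=\chi\cosh t$, we get
$$\sinh^dt\;m'(t)=\int_0^\infty\big[W(M_\rho+\eta M_z)\big]_{\rho=\eta z}\,dz=\iint_{0<\rho<\eta z}W\bar S\,d\rho\,dz.$$
The second equality is the divergence theorem. No other boundary terms occur, because the derivatives of $M$ are bounded, $W$ vanishes for $\rho=0$, and $W$ has Gaussian decay in the sector.

Put $\nu:=\int_0^\infty\chi^{d-1}e^{-\chi^2/2}d\chi$. For $x\in\Ss^d$ and $\chi>0$, the quantity $\chi(\ip x{p_i}\sinh t-c_i\cosh t)$ tends, as $t\to\infty$, to $+\infty$ if $\dist(x,p_i)<r_i$ and to $-\infty$ if $\dist(x,p_i)>r_i$. By bounded convergence, $m(t)\to\nu V(K)/V(\Ss^d)$. Hence
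$$\nu\,\frac{V(K)}{V(\Ss^d)}=\int_0^\infty\chi^{d-1}e^{-\chi^2/2}\Phi(-\chi\mathbf c)\,d\chi+\int_0^\infty\frac{dt}{\sinh^dt}\iint_{0<\rho<z\tanh t}W\bar S\,d\rho\,dz,$$
which has the required form.

\subsection{Proof of Proposition~\ref{identity} in $\Hh^3$}

All measures below are Lorentz invariant, so we may take $p_1=(1,\vec0)$. Then $y_1=c_1z-x_0$. As $C_{11}=c_1^2-1$, we can choose $\beta$ in (c) with $\beta c_1^2>1$. Thus $F$, $S$ and their derivatives are
\begin{equation}\label{decay}
O\big(e^{-\beta(x_0-c_1z)_+^2/2}\big).
\end{equation}
In particular, for $x_0\geq0$ and $z\leq0$ they have Gaussian decay in $(x_0,z)$ even after multiplication by $e^{z^2/2}$.

For $\rho>0$ let $M(\rho,z)$ and $\bar S(\rho,z)$ be the integrals of $F(\rho x,z)$ and $S(\rho x,z)$ over $x\in\Hh^3$. In these coordinates $\Box=-\partial_\rho^2-\frac3\rho\partial_\rho+\rho^{-2}\Delta_{\Hh^3}$, and by \eqref{decay} the last term integrates to zero. With $W:=\rho^3e^{(z^2-\rho^2)/2}$, equation \eqref{pde} gives
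\begin{equation}\label{div}
\partial_z(WM_z)-\partial_\rho(WM_\rho)=W\bar S.
\end{equation}
The volume element of $\Hh^3$ is $d\vec x/x_0$. Hence $M=\rho^{-2}n$, where
$$n(\rho,z):=\int_{\Rr^3}F\big(\sqrt{\rho^2+|w|^2},w,z\big)\frac{dw}{\sqrt{\rho^2+|w|^2}}.$$
Consequently $WM_\rho=e^{(z^2-\rho^2)/2}(\rho n_\rho-2n)$ and $WM_z=e^{(z^2-\rho^2)/2}\rho n_z$. The integrand of $\rho n_\rho$ is bounded by $|F_{x_0}|+|F|/|w|$ and tends to $0$ with $\rho$. So, as $\rho\to0$,
$$\rho n_\rho\to0\quad\text{and}\quad n\to L(z):=\int_{\Rr^3}F(|w|,w,z)\frac{dw}{|w|}.$$
By \eqref{decay}, the functions $n$, $\rho n_\rho$ and $n_z$ are, uniformly in $\rho$, of polynomial growth for $z\geq0$ and $O(e^{-\beta c_1^2z^2/2})$ for $z\leq0$. It follows that $WM_\rho$ and $WM_z$ have Gaussian decay in every region $\{\rho>0,\ z<\eta\rho\}$ with $|\eta|<1$.

For $t\in\Rr$ and $\eta:=\tanh t$, let
$$m(t):=\int_0^\infty\chi^2e^{-\chi^2/2}M(\chi\cosh t,\chi\sinh t)\,d\chi.$$
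Differentiate, substitute $\rho=\chi\cosh t$, and apply the divergence theorem to \eqref{div}. This time the boundary $\rho=0$ contributes:
\begin{equation}\label{flux}
\cosh^3t\;m'(t)=\int_0^\infty\big[W(M_z+\eta M_\rho)\big]_{z=\eta\rho}\,d\rho=2\int_{-\infty}^0e^{z^2/2}L\,dz+\iint_{\rho>0,\ z<\eta\rho}W\bar S\,d\rho\,dz.
\end{equation}
In $m(t)$, the function $\Phi$ is evaluated at $y_i=\chi(c_i\sinh t-\cosh\dist(x,p_i)\cosh t)$. For $x_0>c_1$ we have $y_1\leq-\chi(x_0-c_1)$. So the integral over $\chi$ is $O(x_0^{-3})$ uniformly in $t$, and this bound is integrable over $\Hh^3$. By dominated convergence,
\begin{equation}\label{ends}
m(-\infty)=0\quad\text{and}\quad m(+\infty)=\sqrt{\pi/2}\;V(K).
\end{equation}

It remains to deal with $L$, which depends on $P$. If $f$ is smooth and decays rapidly on the future cone together with its derivatives, then
$$\int_{\Rr^3}(\Box f)(|w|,w)\frac{dw}{|w|}=-4\pi f(0),\qquad\int_{\Rr^3}\Big(\sum_kx_k\partial_{x_k}f\Big)(|w|,w)\frac{dw}{|w|}=-2\int_{\Rr^3}f(|w|,w)\frac{dw}{|w|}.$$
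The second formula is an integration by parts along rays. The first is Kirchhoff's formula: if $\bar f(x_0,s)$ is the mean of $f$ over $|\vec x|=s$, then $s\,\overline{\Box f}=(\partial_s+\partial_{x_0})(\partial_s-\partial_{x_0})(s\bar f)$, and one integrates along $x_0=s$. Integrating \eqref{pde} over the cone, we therefore obtain
$$L''+zL'-2L=4\pi\Phi(z\mathbf c)+S_0(z),\qquad S_0(z):=\int_{\Rr^3}S(|w|,w,z)\frac{dw}{|w|}.$$
Multiply this by $z^2e^{z^2/2}$ and integrate by parts twice over $(-\infty,0]$. The boundary terms vanish by \eqref{decay}, and we get
\begin{equation}\label{cone}
2\int_{-\infty}^0e^{z^2/2}L\,dz=\int_{-\infty}^0z^2e^{z^2/2}\big(4\pi\Phi(z\mathbf c)+S_0(z)\big)\,dz.
\end{equation}
Since $\int_\Rr\cosh^{-3}t\,dt=\pi/2$, equations \eqref{flux}, \eqref{ends} and \eqref{cone} give
\begin{align*}
V(K)={}&(2\pi)^{3/2}\int_{-\infty}^0z^2e^{z^2/2}\Phi(z\mathbf c)\,dz+\sqrt{\frac\pi2}\int_{-\infty}^0z^2e^{z^2/2}S_0\,dz\\
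&+\sqrt{\frac2\pi}\int_\Rr\frac{dt}{\cosh^3t}\iint_{\rho>0,\ z<\rho\tanh t}W\bar S\,d\rho\,dz.
\end{align*}
This completes the proof of Proposition~\ref{identity}. The dimension enters through Kirchhoff's formula, whose higher-dimensional versions involve derivatives of $S$ with no evident sign.

\section{Proof of Theorem~\ref{uniform}}

Put $c:=\cs r\geq0$. As $V(P^r)>0$, some point $x$ is at distance less than $r$ from every $p_i$. Apply the Cauchy--Schwarz inequality (reversed, in the Lorentzian case) to $x$ and $\sum_ip_i$. This gives
$$Nc<\big(N+N(N-1)\cos\lambda\big)^{1/2}\ \text{ in }\Ss^d,\qquad Nc>\big(N+N(N-1)\cosh\lambda\big)^{1/2}\ \text{ in }\Hh^d.$$
In both cases
\begin{equation}\label{pd}
\kappa\big(1+(N-1)\cs\lambda-Nc^2\big)>0.
\end{equation}

\subsection{Proof of (i) and (ii) in Theorem~\ref{uniform}}

Let $C_{ii}:=\kappa(1-c^2)$, and $C_{ij}:=\kappa(\cs\lambda-c^2)$ for $i\neq j$. The eigenvalues of $C$ are $\kappa(1-\cs\lambda)>0$ and the left side of \eqref{pd}, so $C$ is positive definite. With all radii equal to $r$ we have $\Gamma_{ij}(P)\leq C_{ij}\leq\Gamma_{ij}(Q)$. Theorem~\ref{criterion} gives $V(P^r)\leq V(Q^r)$, with equality only if all distances equal $\lambda$. In that case the matrix $(\ip{p_i}{p_j})$ has the nonzero eigenvalues $\kappa(1-\cs\lambda)$ and $\kappa(1+(N-1)\cs\lambda)$, so $N\leq d+1$.

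\subsection{Proof of (iii) in Theorem~\ref{uniform}}

We find many points of $P$ in a thin spherical shell and bound $V(P^r)$ by Slepian's inequality. The shell costs a factor polynomial in $d$ in the number of points. We recover this factor on the side of $Q$, because a coordinate of a random unit vector has lighter tails than a Gaussian variable.

Constants implied by $O(\cdot)$ are absolute. Taking $\alpha$ large, we may assume that $N\geq2(d+1)$. Set
$$\sigma^2:=\cosh\lambda-1,\qquad\delta:=\frac{\sigma^2}{d+1},\qquad s^2:=\sigma^2-\delta,\qquad b^2:=1+s^2,\qquad\tau^2:=c^2-b^2.$$
By \eqref{pd}, we have $\tau^2>\delta-\sigma^2/N\geq\delta/2$, and hence
\begin{equation}\label{tau}
s^2/\tau^2\leq2d.
\end{equation}
Write ${\rm cr}$ for the circumradius. Jung's theorem in $\Hh^d$ \cite{De} states that $\sinh{\rm cr}\,Q\leq\sqrt{2d/(d+1)}\sinh(\lambda/2)$, that is, $\sinh{\rm cr}\,Q\leq s$.

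\begin{lemma}\label{spread}
Either $V(P^r)<V(Q^r)$, or $\sinh^2{\rm cr}\,P=O(d\sigma^2)$.
\end{lemma}

\begin{proof}
Define $R$ by $\sinh R=\sigma$, and $\rho>0$ by $V(P^r)=V(\B[o,\rho])$. Since ${\rm cr}\,Q<R$, the first alternative holds if $\rho\leq r-R$. So assume that $\rho>r-R$.

Let $o$ be the circumcenter of $P$. It lies in the convex hull of the farthest points of $P$, so some convex combination of the vectors $p_i$ equals $(\cosh{\rm cr}\,P)\,o$. Hence every $x\in P^r$ satisfies $\cosh{\rm cr}\,P\cdot\cosh\dist(x,o)\leq c$, which gives $\cosh{\rm cr}\,P\leq c/\cosh\rho$. As $c<\cosh(\rho+R)\leq e^R\cosh\rho$, we get
$$\sinh^2{\rm cr}\,P<e^{2R}-1=2\sigma^2(1+\coth R).$$
This proves the lemma if $R\geq d^{-1/2}$.

Now let $R<d^{-1/2}$, and let $\ell$ be the diameter of $P$. By Crofton's formula, a segment of length $\ell$ has mean width $\frac\ell2\Ex|u_1|\geq\ell/(3\sqrt d)$, where $u$ is uniform on $\Ss^{d-1}$. The convex set $(P^r)^r$ contains such a segment. Theorem~\ref{width}, applied to $A=P^r$, gives
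$$\frac{\ell}{3\sqrt d}\leq U(\B[o,r-\rho])\leq R\cosh^{d-1}R\leq\sqrt e\,R.$$
So ${\rm cr}\,P\leq\ell\leq5\sqrt d\,R\leq5$, and $\sinh{\rm cr}\,P=O(\sqrt d\,\sigma)$.
\end{proof}

From now on we assume the second alternative. Let $Z$ be a standard normal variable, with density $\varphi$ and distribution function $\Psi$. Let $\mathbf g$ be an independent standard Gaussian vector in $\Rr^d$.

\begin{lemma}\label{gauss}
There is a constant $a_d>0$, depending only on $d$, with the following property. Let $0<a<c$ and $v_1,\dots,v_n\in\Rr^d$ with $\min_i|v_i|<a$. Then the set $K:=\{x\in\Hh^d:ax_0+v_i\cdot\vec x\leq c\text{ for all }i\}$ has volume $\Ex\,G_a(\max_iv_i\cdot\mathbf g)$, where
$$G_a(y):=a_d\int_0^\infty t^{d-1}e^{t^2/2}\,\Prob\big(y+ct\leq\sqrt{c^2-a^2}\,Z\big)\,dt.$$
\end{lemma}

\begin{proof}
Put $\omega^2:=c^2-a^2$. For $h>-a$, let $\rho(h)>0$ solve $a\cosh\rho+h\sinh\rho=c$, and let $v(h)$ be the volume of a ball of radius $\rho(h)$. The set $K$ is star-shaped about $(1,\vec0)$, with radial function $\rho(\max_iv_i\cdot u)$. As $|\mathbf g|$ is independent of the direction of $\mathbf g$, it suffices to show that $v(h)=\Ex\,G_a(h|\mathbf g|)$.

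Both sides vanish as $h\to\infty$, so we compare their derivatives. Below, $\propto$ means equality up to a positive factor depending only on $d$. We have
$$\sinh\rho=\frac{\omega^2}{ch+a\sqrt{h^2+\omega^2}},\qquad-\rho'(h)=\frac{\sinh\rho}{\sqrt{h^2+\omega^2}},\qquad-v'(h)\propto\frac{\sinh^d\rho}{\sqrt{h^2+\omega^2}}.$$
On the other side, substitute $t=\chi\xi$ and integrate over $\chi$:
\begin{align*}
-\frac{d}{dh}\Ex\,G_a(h|\mathbf g|)&\propto\frac1\omega\int_0^\infty\!\!\int_0^\infty\chi^dt^{d-1}e^{(t^2-\chi^2)/2}\varphi\Big(\frac{h\chi+ct}{\omega}\Big)dt\,d\chi\\
&\propto\omega^{2d}\int_0^\infty\frac{\xi^{d-1}\,d\xi}{(a^2\xi^2+2ch\xi+h^2+\omega^2)^{d+1/2}}.
\end{align*}
For $a,e>0$ and $p>-ae$ one has the elementary integral
$$\int_0^\infty(a^2\xi^2+2p\xi+e^2)^{-3/2}d\xi=\frac1{e(p+ae)}.$$
Differentiate it $d-1$ times in $p$, and put $p=ch$ and $e=\sqrt{h^2+\omega^2}$. This shows that the two derivatives agree for a suitable $a_d$.
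\end{proof}

Let $G:=G_b$ and
$$g(y):=-G'(y)=\frac{a_d}\tau\int_0^\infty t^{d-1}e^{t^2/2}\varphi\Big(\frac{y+ct}\tau\Big)dt.$$
The function $g$ is positive, and it decreases on $[0,\infty)$. So $G$ is decreasing, and convex on $[0,\infty)$.

\medskip\noindent\emph{Lower bound for $V(Q^r)$.} Place the circumcenter of $Q$ at $(1,\vec0)$. Then $|\vec q_i|\leq s$, and the zeroth coordinate of $q_i$ is at most $b$. So $Q^r$ contains the set of Lemma~\ref{gauss} with $a=b$ and with the vectors $0,-\vec q_1,\dots,-\vec q_N$. Put $h(u):=\max\{0,\max_i(-\vec q_i\cdot u)\}$. By Jensen's inequality and $\Ex|\mathbf g|\leq\sqrt d$, we get $V(Q^r)\geq G(\sqrt d\,\Ex h(u))$, where $u$ is uniform on $\Ss^{d-1}$.

Let $L:=\log(Nd)$, and define $t_0\in(0,1)$ by $(1-t_0^2)^{(d-1)/2}=e^{-L}$. The standard bound $\Prob(u_1>t_0)\leq(1-t_0^2)^{(d-1)/2}$ gives $\Prob(h(u)>st_0)\leq1/d$. Since $h\leq s$, we conclude that
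\begin{equation}\label{lower}
V(Q^r)\geq G(sm),\qquad m:=\sqrt d\,(t_0+1/d)\leq2\sqrt d.
\end{equation}
We have $m^2\leq(d-1)t_0^2+4$. The inequality $1-e^{-x}\leq2x/(2+x)$ with $x=2L/(d-1)$ then gives
\begin{equation}\label{gain}
\frac{m^2}2\leq L-\frac{L^2}{d+L}+2.
\end{equation}

\medskip\noindent\emph{Upper bound for $V(P^r)$.} Place the circumcenter of $P$ at $(1,\vec0)$ and write $p_i=(b_i,\vec p_i)$. Then $b_i<c$ and $b_i^2-1=O(d\sigma^2)$. By the pigeonhole principle there is an index set $J$ with $N/|J|=O(d^2)$ such that
$$a^2\leq b_i^2\leq a^2+\delta\quad(i\in J),\qquad\text{where }a:=\min_{i\in J}b_i.$$
The set $P^r$ is contained in the set of Lemma~\ref{gauss} given by this $a$ and the vectors $-\vec p_i$, $i\in J$. Therefore
$$V(P^r)\leq a_d\int_0^\infty t^{d-1}e^{t^2/2}\,\Prob(X_i\leq-ct\text{ for all }i\in J)\,dt,\qquad X_i:=-\vec p_i\cdot\mathbf g-\sqrt{c^2-a^2}\,Z.$$
The variance of $X_i$ is $\tau^2+s_i^2$, where $s_i^2:=s^2+b_i^2-a^2\in[s^2,\sigma^2]$. For $i\neq j$,
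$$\Ex X_iX_j=b_ib_j-\cosh\dist(p_i,p_j)+c^2-a^2\leq\delta-\cosh\lambda+c^2=\tau^2.$$
Slepian's inequality \cite{Sl} says that increasing the covariances of a centered Gaussian vector, with the variances fixed, does not decrease its distribution function. So we may replace $X_i$ by $s_iZ_i-\tau Z$, where the $Z_i$ are further independent standard normal variables. Conditioning on $Z$, we obtain
\begin{equation}\label{upper}
V(P^r)\leq s\int_\Rr H(z)g(sz)\,dz,\qquad H(z):=\prod_{i\in J}\Psi\Big(\frac{sz}{s_i}\Big).
\end{equation}

\medskip\noindent\emph{Comparison of the two bounds.} Put $\gamma(z):=g(sz)/g(sm)$. Since $G(sm)=s\int_m^\infty g(sz)\,dz$, by \eqref{lower} and \eqref{upper} it is enough to prove that
\begin{equation}\label{goal}
\int_{-\infty}^mH\gamma\,dz<\int_m^\infty(1-H)\gamma\,dz.
\end{equation}

We first bound the rate at which $g$ decreases. We have $-g'(y)/g(y)=(y+c\,\Ex T)/\tau^2$, where $T>0$ has density proportional to $t^{d-1}\exp\big(-(b^2t^2+2cyt)/(2\tau^2)\big)$. Integration by parts gives $b^2\,\Ex T^2+cy\,\Ex T=d\tau^2$, and hence $\Ex T\leq\tau\sqrt d/b+cy_-/b^2$. Using $c^2=b^2+\tau^2$, we get
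$$-\frac{g'(y)}{g(y)}\leq\frac{y_+}{\tau^2}+\frac{y_-}{b^2}+\sqrt{d\Big(\frac1{\tau^2}+\frac1{b^2}\Big)}.$$
By \eqref{tau} and $s<b$, it follows that $-(\log\gamma)'(z)\leq2dz_++z_-+2d$. For $z\leq m+1$ this is at most $\theta+z_-$, where $\theta:=8d^{3/2}$. Thus
\begin{equation}\label{gamma}
\gamma\geq e^{-1}\ \text{ on }[m,m+1/\theta],\qquad\gamma(z)\leq e^{\theta(m-z)+z_-^2/2}\ \text{ for }z\leq m.
\end{equation}

Next let $k:=|J|\big(1-\Psi(m+1/\theta)\big)$. Since $1-\Psi(m+1/\theta)\geq\theta^{-1}\varphi(m+2/\theta)\geq e^{-m^2/2}/(4\theta)$, inequality \eqref{gain} gives
$$k\geq\varepsilon_0\,d^{-9/2}\exp\Big(\frac{L^2}{d+L}\Big)$$
with an absolute constant $\varepsilon_0>0$. For $\alpha\geq1$, the assumption $L\geq\alpha\sqrt{d\log d}$ implies
$$\frac{L^2}{d+L}\geq\min\Big\{\frac{L^2}{2d},\frac L2\Big\}\geq\frac\alpha2\log d.$$
So, by choosing $\alpha$ large, we make $k/d^3$ exceed any prescribed absolute constant, for all $d\geq2$ at once. In particular $|J|\geq k\geq6$.

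The function $H$ is increasing and $s\leq s_i$, so $H(z)\leq\Psi(m+1/\theta)^{|J|}\leq e^{-k}$ for $z\leq m+1/\theta$. For $z\leq0$ we use $s^2/s_i^2\geq2/3$ to get $H(z)\leq e^{-|J|z^2/3}\leq e^{-2z^2}$. Hence $H(z)\leq e^{-k/2-z_-^2}$ for all $z\leq m$. Together with \eqref{gamma}, these bounds give
$$\int_{-\infty}^mH\gamma\,dz\leq e^{-k/2}\int_{-\infty}^me^{\theta(m-z)-z_-^2/2}dz\leq e^{-k/2+O(d^3)},\qquad\int_m^\infty(1-H)\gamma\,dz\geq\frac{1-e^{-k}}{e\theta}.$$
So \eqref{goal} holds once $\alpha$ is a sufficiently large absolute constant. This proves (iii) and completes the proof of Theorem~\ref{uniform}.

\end{document}
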